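# A short proof of joint universality under Selberg orthonormality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Nakamura and Pańkowski proved that $m$ functions in the Selberg class are jointly universal if their prime coefficients satisfy an orthogonality relation with error $O(X/(\log X)^{2m+2})$. We give a short, complete proof. Its main step compares two $L^2$ inequalities for a Laplace transform damped by a Gaussian. The proof needs only the error term $o(X/\log X)$, which is best possible.

## 1. Introduction

Write $s=\sigma+it$, and let $p$ denote a prime. We use only the following properties of a function $L(s)=\sum a(n)n^{-s}$ in the Selberg class $\mathcal S$.

* **(S1)** $a(n)\ll_\nu n^\nu$ for every $\nu>0$.
* **(S2)** $L$ is holomorphic in $\sigma>1/2$, apart from a possible pole at $s=1$, and is $O(|t|^C)$ there for $|t|\ge1$ and some $C$. This is the standard consequence of the continuation and functional equation axioms.
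* **(S3)** $\log L(s)=\sum_p\sum_{k\ge1}b(p^k)p^{-ks}$ for large $\sigma$, where $b(p^k)\ll p^{k\theta}$ for some $\theta<1/2$.

The mean-square abscissa $\sigma_{\rm m}(L)$ is the infimum of those $\sigma_0\ge1/2$ such that $\int_{1\le|t|\le T}|L(\sigma+it)|^2dt\ll_\sigma T$ for every $\sigma>\sigma_0$. Defining it by an asymptotic formula, as is often done, cannot make it smaller.

The *lower density* of a measurable set $E\subset\mathbb R$ is $\liminf_{T\to\infty}T^{-1}\operatorname{meas}(E\cap[0,T])$. The *upper density* is the corresponding $\limsup$.

**Theorem.** *Let $L_j(s)=\sum a_j(n)n^{-s}$, $1\le j\le m$, belong to $\mathcal S$. Suppose that there is a positive definite Hermitian matrix $H$ such that, as $X\to\infty$,*
$$
\sum_{p\le X}a_k(p)\overline{a_l(p)}=\bigl(H_{kl}+o(1)\bigr)\frac X{\log X}\qquad(1\le k,l\le m).\tag{1}
$$
*Let $K_1,\dots,K_m$ be compact subsets of the strip $\max_j\sigma_{\rm m}(L_j)<\sigma<1$ with connected complements. Let $g_j$ be continuous and non-vanishing on $K_j$ and holomorphic in its interior. Then, for every $\varepsilon>0$, the set of $\tau$ such that*
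$$
\max_{1\le j\le m}\ \max_{s\in K_j}|L_j(s+i\tau)-g_j(s)|<\varepsilon
$$
*has positive lower density.*

### Previous results

Universality for $\zeta$ and joint universality for Dirichlet $L$-functions go back to Voronin (see [KV]). The case $m=1$ of the Theorem is due to Nagoshi and Steuding [NS]. Certain pairs were treated by Mishou [M] and by Mishou and Nagoshi [MN].

For general $m$, the best result I know is that of Lee, Nakamura and Pańkowski [LNP, Theorem 1.2], which addresses a conjecture of Steuding [S]. They obtain the same conclusion under the hypothesis
$$
\sum_{p\le X}a_k(p)\overline{a_l(p)}=\sum_{n=1}^{2m+1}\frac{c_n^{(k,l)}X}{(\log X)^n}+O\Bigl(\frac X{(\log X)^{2m+2}}\Bigr),\tag{2}
$$
where $c_1^{(k,k)}>0$ and $c_1^{(k,l)}=0$ for $k\ne l$. This implies (1) with $H$ diagonal, so our Theorem contains theirs.

I know of no other proof of their theorem. The closest later works are these.

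* Endo [E], adapting a method of Kowalski, gives a streamlined limit theorem. He takes the joint denseness statement, which is the main difficulty, as a hypothesis.
* Andersson [A] uses weaker orthogonality to prove a different, rescaled universality theorem in $\sigma>1$.
* Pańkowski [P] gives a short proof of a general rearrangement theorem. His application, to shifts of $\zeta$, still takes its divergence estimate from the entire-function lemmas of [KK].

### What is new

The main contribution is the proof, above all that of Lemma 1.

| Step | In [LNP] | Here |
|---|---|---|
| Divergence of a series over primes | A growth lemma from [KK], Taylor truncation, Markov's polynomial inequality, $m$ nested intervals of lengths $\asymp x^{-2},\dots,x^{-2m}$, and partial summation against (2) | Plancherel and Cauchy–Schwarz, with intervals of one fixed length |
| Approximation | Bergman spaces and a Pechersky-type theorem | One separation argument |
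| Positive density | A limit theorem on a function space and the support of the limit measure, quoted or adapted from [S] | A variance bound on a finite torus, Kronecker–Weyl, and Carlson's theorem |

Because the intervals have fixed length, only the main term in (2) is needed, and $H$ need not be diagonal.

Several ideas are borrowed. The duality argument leading to a Laplace transform is classical (Voronin [KV], Good [G], Bagchi [B]). Squaring the linear form in the $a_j(p)$ to exploit orthogonality is the idea of [LNP]. Inequality (5) is an approximate form of Bernstein's $L^2$ inequality. The weight in Lemma 3 is a Riesz product, and it does the work of the usual rounding lemma (compare [S, Lemma 5.2] and [P]). The passage through finite Euler products follows Voronin.

### Quoted results

Besides the Hahn–Banach, Riesz representation and Plancherel theorems, we use three classical results.

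**Mergelyan's theorem** [R, Theorem 20.5]. On a compact subset of $\mathbb C$ with connected complement, every continuous function that is holomorphic in the interior is a uniform limit of polynomials.

**The Kronecker–Weyl theorem** [KV, Appendix, §8]. Let $\mathbb T$ be the unit circle, and let $V\subset\prod_{p\le N}\mathbb T$ be open. Then the lower density of $\{\tau:(p^{-i\tau})_{p\le N}\in V\}$ is at least the normalized Haar measure of $V$.

**Carlson's theorem** [T, §9.51]. Let $D(s)=\sum d(n)n^{-s}$ for large $\sigma$. Suppose that $D$ is holomorphic and of polynomial growth in $\sigma\ge\alpha_0$, and that $\int_{-T}^T|D(\alpha_0+it)|^2dt\ll T$. Then
$$
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|D(\sigma+it)|^2dt=\sum_n|d(n)|^2n^{-2\sigma},
$$
uniformly for $\sigma$ in compact subsets of $(\alpha_0,\infty)$.

### Notation

For $v,w\in\mathbb C^m$, put $v\cdot w=\sum v_jw_j$, and let $|v|$ be the Euclidean norm. Set
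$$
\mathbf a_p=(a_1(p),\dots,a_m(p)),\qquad K=\bigcup_jK_j,\qquad \|\varphi\|_K=\max_{s\in K}|\varphi(s)|.
$$
Fix a rectangle $U=\{\alpha<\sigma<\beta,\ |t|<M\}$ containing $K$, with $\max_j\sigma_{\rm m}(L_j)<\alpha<\beta<1$. By the mean value property on discs, every scalar- or vector-valued holomorphic function $\varphi$ on $U$ satisfies
$$
\|\varphi\|_K^2\le C_U\iint_U|\varphi|^2\,d\sigma\,dt,\qquad C_U=\frac1{\pi\operatorname{dist}(K,\partial U)^2}.\tag{3}
$$

## 2. The main lemma

**Lemma 1.** *Let $\mu=(\mu_1,\dots,\mu_m)$ be a vector of complex Borel measures on $K$, and put*
$$
F(x)=\int_Ke^{-sx}\,d\mu(s)\qquad(x\in\mathbb R).
$$
*If $\sum_p|\mathbf a_p\cdot F(\log p)|<\infty$, then $F\equiv0$.*

*Proof.* Let $\sigma_K=\max_{s\in K}\operatorname{Re}s$, and fix numbers $\sigma_K<\rho<c<1$. For $0<\eta\le1$, consider the $\mathbb C^m$-valued Schwartz function
$$
G(x)=e^{\rho x-\eta x^2}F(x).
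$$
Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R;\mathbb C^m)$. All implied constants in this proof are independent of $\eta$.

*Step 1: $G$ controls $G'$.* By Fubini's theorem and the Gaussian integral,
$$
\widehat G(\xi):=\frac1{\sqrt{2\pi}}\int_{\mathbb R}G(x)e^{-i\xi x}dx=\frac1{\sqrt{2\eta}}\int_K\exp\Bigl(\frac{(\rho-s-i\xi)^2}{4\eta}\Bigr)d\mu(s).
$$
Put $R=4\max_{s\in K}|\rho-s|$. For $s\in K$ and $|\xi|\ge R$ we have
$$
\operatorname{Re}\bigl((\rho-s-i\xi)^2\bigr)=(\rho-\sigma)^2-(t+\xi)^2\le\tfrac1{16}\xi^2-\tfrac9{16}\xi^2=-\tfrac12\xi^2.
$$
Hence
$$
\int_{|\xi|\ge R}\xi^2|\widehat G(\xi)|^2d\xi\ll\frac1\eta\int_{\mathbb R}\xi^2e^{-\xi^2/(4\eta)}d\xi\ll\sqrt\eta.\tag{4}
$$
Plancherel's theorem now gives
$$
\|G'\|_2^2\le R^2\|G\|_2^2+O(1).\tag{5}
$$

*Step 2: a small multiple of $G'$ controls $G$.* Call $p$ *good* if $|\mathbf a_p\cdot F(\log p)|\le p^{-c}$. The number of other primes up to $X$ is at most $X^c\sum_p|\mathbf a_p\cdot F(\log p)|\ll X^c$. By (S1), relation (1) therefore remains true when the sum is restricted to good primes.

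Fix $\delta>0$. For $x\ge1$ and a sequence $(u_p)$, write
$$
\langle u_p\rangle_x=\frac{xe^{-x}}{e^\delta-1}\sum_{\substack{p\text{ good}\\ x<\log p\le x+\delta}}u_p.
$$
Trivially $\langle1\rangle_x\ll_\delta x$. Subtracting (1) at $X=e^x$ from (1) at $X=e^{x+\delta}$ gives $\langle a_k(p)\overline{a_l(p)}\rangle_x\to H_{kl}$ as $x\to\infty$. Since $H$ is positive definite, there are $x_0=x_0(\delta)\ge1$ and a constant $A>0$ **depending only on $H$** such that
$$
|v|^2\le A\,\bigl\langle|\mathbf a_p\cdot v|^2\bigr\rangle_x,\qquad\bigl\langle|\mathbf a_p|^2\bigr\rangle_x\le A\qquad(v\in\mathbb C^m,\ x\ge x_0).\tag{6}
$$

Let $p$ be good, with $x<\log p\le x+\delta$. Then $|\mathbf a_p\cdot G(\log p)|\le p^{\rho-c}\le e^{-(c-\rho)x}$. Since $G(x)=G(\log p)-\int_x^{\log p}G'$, the Cauchy–Schwarz inequality gives
$$
|\mathbf a_p\cdot G(x)|^2\le2e^{-2(c-\rho)x}+2|\mathbf a_p|^2\,\delta\int_x^{x+\delta}|G'|^2.
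$$
Apply $\langle\cdot\rangle_x$ and use (6) with $v=G(x)$:
$$
|G(x)|^2\le O_\delta\bigl(xe^{-2(c-\rho)x}\bigr)+2A^2\delta\int_x^{x+\delta}|G'|^2\qquad(x\ge x_0).
$$
For $x\le x_0$, the definition of $F$ gives $|G(x)|\ll_\delta e^{(\rho-\sigma_K)x}$. Integrating these two bounds, we obtain
$$
\|G\|_2^2\le2A^2\delta^2\|G'\|_2^2+O_\delta(1).\tag{7}
$$

*Step 3: let $\eta\to0$.* Take $\delta=1/(2AR)$. Then (5) and (7) give $\|G\|_2^2\le\frac12\|G\|_2^2+O(1)$. Since $\|G\|_2$ is finite, it is $O(1)$. By monotone convergence, $\Phi(x)=e^{\rho x}F(x)$ belongs to $L^2$. By dominated convergence, $G\to\Phi$ in $L^2$. So (4) shows that $\widehat\Phi=0$ almost everywhere on $|\xi|\ge R$.

The number $\rho\in(\sigma_K,c)$ was arbitrary. Replacing it by $\rho\pm\gamma$ for a small $\gamma>0$ shows that $e^{\gamma|x|}\Phi(x)\in L^2$. Thus $\widehat\Phi$ extends holomorphically to the strip $|\operatorname{Im}\xi|<\gamma$. It vanishes on a half-line, hence identically. Therefore $F\equiv0$. ∎

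**Lemma 2.** *Let $h$ be a $\mathbb C^m$-valued holomorphic function on $\sigma>1/2$, and let $y,\varepsilon>0$. There are complex numbers $z_p$ $(p>y)$, only finitely many of them non-zero, such that $|z_p|\le1/2$ and*
$$
\Bigl\|h(s)-\sum_{p>y}z_p\mathbf a_pp^{-s}\Bigr\|_K<\varepsilon.
$$

*Proof.* These finite sums form a convex subset of $C(K;\mathbb C^m)$. Suppose that $h$ is not in its closure. The Hahn–Banach and Riesz theorems give a vector of measures $\mu$, with transform $F$ as in Lemma 1, such that
$$
\operatorname{Re}\int_Kh\cdot d\mu>\sup_{(z_p)}\operatorname{Re}\sum_{p>y}z_p\,\mathbf a_p\cdot F(\log p)=\frac12\sum_{p>y}|\mathbf a_p\cdot F(\log p)|.\tag{8}
$$
In particular the last series converges, so $F\equiv0$ by Lemma 1. Differentiating at $x=0$ gives $\int_Ks^nd\mu=0$ for all $n\ge0$. The set $K$ lies in an open disc contained in $\sigma>1/2$, so a Taylor series of $h$ converges to $h$ uniformly on $K$. Hence $\int_Kh\cdot d\mu=0$, contradicting (8). ∎

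## 3. Finite Euler products

Let $b_j(p^k)$ be the coefficients in (S3) for $L_j$. For $|z|\le p^{-1/2}$, put
$$
\ell_{j,p}(z)=\sum_{k\ge1}b_j(p^k)z^k,\qquad\ell_p=(\ell_{1,p},\dots,\ell_{m,p}).
$$
Comparing Dirichlet coefficients in (S3) gives
$$
\exp\ell_{j,p}(z)=1+\sum_{k\ge1}a_j(p^k)z^k.\tag{9}
$$
In particular, $\ell_p'(0)=\mathbf a_p$.

Fix $0<\nu<\alpha-1/2$. By (S1), the right side of (9) is $1+O(p^{\nu-\alpha})$ on the disc $|z|\le p^{-\alpha}$. For large $p$, the function $\ell_{j,p}$ is its principal logarithm on this disc, because $\ell_{j,p}(0)=0$. Hence
$$
B_p:=\max_{|z|\le p^{-\alpha}}|\ell_p(z)|\ll p^{\nu-\alpha},\qquad\text{so}\qquad\sum_pB_p^2<\infty.\tag{10}
$$

**Lemma 3.** *Let $f=(f_1,\dots,f_m)$ be a vector of polynomials, and let $\varepsilon>0$. There are $\kappa>0$ and $N_0$ such that, for every $N\ge N_0$, the set of $\tau$ with*
$$
\Bigl\|\sum_{p\le N}\ell_p(p^{-s-i\tau})-f(s)\Bigr\|_K<3\varepsilon
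$$
*has lower density at least $\kappa$.*

*Proof.* By (10), we may choose $y$ so that $C_U\operatorname{area}(U)\sum_{p>y}B_p^2\le\varepsilon^2/2$. Apply Lemma 2 to
$$
h(s)=f(s)-\sum_{p\le y}\ell_p(p^{-s}).
$$
Choose $N_0>y$ so that $z_p=0$ for $p>N_0$, and put $z_p=0$ for $p\le y$.

Let $N\ge N_0$. On $\prod_{p\le N}\mathbb T$, let $\mathbb P$ be the probability measure whose density with respect to Haar measure is
$$
\prod_{p\le N}\bigl(1+\overline{z_p}\,\omega_p+z_p\,\overline{\omega_p}\bigr).
$$
Each factor takes values in $[0,2]$ and has integral $1$, and the density is at most $2^{N_0}$. Under $\mathbb P$ the coordinates $\omega_p$ are independent, with $\mathbb E\,\omega_p=z_p$ and $\mathbb E\,\omega_p^k=0$ for $k\ge2$. Therefore
$$
\mathbb E\,\ell_p(\omega_pp^{-s})=z_p\mathbf a_pp^{-s}.
$$
Consider the two independent random functions
$$
S_1(s)=\sum_{p\le y}\bigl(\ell_p(\omega_pp^{-s})-\ell_p(p^{-s})\bigr),\qquad
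S_2(s)=\sum_{y<p\le N}\bigl(\ell_p(\omega_pp^{-s})-z_p\mathbf a_pp^{-s}\bigr).
$$

We have $\|S_1\|_K<\varepsilon$ whenever all $\omega_p$ with $p\le y$ are close enough to $1$. So this event has a probability $q>0$ that does not depend on $N$.

The terms of $S_2$ are independent and have mean zero, so $\mathbb E|S_2(s)|^2\le\sum_{p>y}B_p^2$ for $s\in U$. By (3) and the choice of $y$, we get $\mathbb E\|S_2\|_K^2\le\varepsilon^2/2$. Hence $\|S_2\|_K<\varepsilon$ with probability at least $1/2$.

Both events occur with probability at least $q/2$, and then
$$
\Bigl\|\sum_{p\le N}\ell_p(\omega_pp^{-s})-f\Bigr\|_K=\Bigl\|S_1+S_2+\sum_{p>y}z_p\mathbf a_pp^{-s}-h\Bigr\|_K<3\varepsilon.
$$
The open set of $\omega$ satisfying this inequality therefore has Haar measure at least $\kappa=2^{-N_0-1}q$. The Kronecker–Weyl theorem completes the proof. ∎

Put $P_{j,N}(s)=\exp\sum_{p\le N}\ell_{j,p}(p^{-s})$. This function is bounded and holomorphic in $\sigma>1/2$. By (9), it is the sum of $a_j(n)n^{-s}$ over those $n$ with no prime factor greater than $N$.

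**Lemma 4.** *For each $j$,*
$$
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\bigl\|L_j(s+i\tau)-P_{j,N}(s+i\tau)\bigr\|_K^2\,d\tau=0.
$$

*Proof.* Let $r\ge0$ be the order of the pole of $L_j$ at $1$, and put
$$
D(s)=(1-2^{1-s})^r\bigl(L_j(s)-P_{j,N}(s)\bigr).
$$
Its Dirichlet coefficients $d(n)$ vanish for $n\le N$. They also satisfy $|d(n)|\le3^r\max_{k\mid n}|a_j(k)|\ll n^\nu$, uniformly in $N$.

Fix $\alpha_0\in(\sigma_{\rm m}(L_j),\alpha)$. By (S2), $D$ is holomorphic and of polynomial growth in $\sigma\ge\alpha_0$. It has bounded mean square on $\sigma=\alpha_0$ because $L_j$ does. So Carlson's theorem applies to $D$.

For $\sigma\le\beta$ we have $|1-2^{1-s}|\ge2^{1-\beta}-1>0$. By (3) and Carlson's theorem, the $\limsup$ in the statement is therefore
$$
\ll\limsup_{T\to\infty}\int_\alpha^\beta\frac1T\int_{-T-M}^{T+M}|D(\sigma+it)|^2\,dt\,d\sigma\ll\sum_{n>N}n^{2\nu-2\alpha},
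$$
with constants independent of $N$. This tends to $0$, since $2\alpha-2\nu>1$. ∎

## 4. Proof of the Theorem

By Mergelyan's theorem, there is a polynomial $Q_j$ with no zeros on $K_j$ such that $|Q_j-g_j|<\varepsilon/6$ on $K_j$. Since $\mathbb C\setminus K_j$ is connected, each zero of $Q_j$ can be joined to $\infty$ by a simple path avoiding $K_j$. So each linear factor of $Q_j$, and hence $Q_j$ itself, has a holomorphic logarithm near $K_j$. Applying Mergelyan's theorem to $\log Q_j$, we obtain a polynomial $f_j$ with
$$
\max_{s\in K_j}|e^{f_j(s)}-g_j(s)|<\varepsilon/3.\tag{11}
$$

Apply Lemma 3 to $f=(f_1,\dots,f_m)$, with a sufficiently small number in place of $\varepsilon$, and exponentiate. We obtain $\kappa>0$ such that, for all large $N$, the inequality
$$
\max_j\bigl\|P_{j,N}(s+i\tau)-e^{f_j(s)}\bigr\|_K<\varepsilon/3\tag{12}
$$
holds on a set of $\tau$ of lower density at least $\kappa$.

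The constant $\kappa$ does not depend on $N$. By Lemma 4 and Chebyshev's inequality, we may therefore fix $N$ so large that, in addition,
$$
\max_j\bigl\|L_j(s+i\tau)-P_{j,N}(s+i\tau)\bigr\|_K<\varepsilon/3\tag{13}
$$
holds outside a set of upper density at most $\kappa/2$.

Thus (12) and (13) hold together on a set of lower density at least $\kappa/2$. Combining them with (11) proves the Theorem. ∎

## 5. The error term is best possible

The $o(1)$ in (1) cannot be replaced by an error bounded by a fixed positive constant, however small. This follows from an example of Nakamura, recalled in [LNP, §1].

Let $\chi$ be a primitive non-principal Dirichlet character, and let $\lambda>0$. Both $L_1(s)=L(s,\chi)$ and $L_2(s)=L(s+i\lambda,\chi)$ lie in $\mathcal S$. By the prime number theorem, the diagonal sums in (1) are asymptotic to $X/\log X$, and
$$
\sum_{p\le X}a_1(p)\overline{a_2(p)}=\Bigl(\frac{X^{i\lambda}}{1+i\lambda}+o(1)\Bigr)\frac X{\log X}.
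$$
So for large $X$, relation (1) holds with $H$ the identity matrix and with $o(1)$ replaced by a quantity of modulus at most $1/\lambda$.

However, $L_1(\frac34+i\lambda+i\tau)=L_2(\frac34+i\tau)$ for all $\tau$. The conclusion therefore fails for $K_1=\{\frac34+i\lambda\}$, $K_2=\{\frac34\}$, $g_1=1$, $g_2=2$ and $\varepsilon=1/2$.

## References

[A] J. Andersson, *Joint universality on the half plane of absolute convergence*, arXiv:2008.05947.

[B] B. Bagchi, *The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series*, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

[E] K. Endo, *Limit theorem for the hybrid joint universality theorem on zeta and $L$-functions*, arXiv:2410.17575.

[G] A. Good, *On the distribution of the values of Riemann's zeta-function*, Acta Arith. 38 (1981), 347–388.

[KK] J. Kaczorowski and M. Kulas, *On the non-trivial zeros off the critical line for $L$-functions from the extended Selberg class*, Monatsh. Math. 150 (2007), 217–232.

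[KV] A. A. Karatsuba and S. M. Voronin, *The Riemann Zeta-Function*, de Gruyter, 1992.

[LNP] Y. Lee, T. Nakamura and Ł. Pańkowski, *Selberg's orthonormality conjecture and joint universality of $L$-functions*, Math. Z. 286 (2017), 1–18; arXiv:1503.03620.

[M] H. Mishou, *Joint universality theorems for pairs of automorphic zeta functions*, Math. Z. 277 (2014), 1113–1154.

[MN] H. Mishou and H. Nagoshi, *The joint universality for pairs of zeta functions in the Selberg class*, Acta Math. Hungar. 151 (2017), 282–327.

[NS] H. Nagoshi and J. Steuding, *Universality for $L$-functions in the Selberg class*, Lith. Math. J. 50 (2010), 293–311.

[P] Ł. Pańkowski, *Joint universality of the Riemann zeta-function with arbitrary real shift parameters*, arXiv:2610.41600.

[R] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[S] J. Steuding, *Value-Distribution of $L$-Functions*, Lecture Notes in Math. 1877, Springer, 2007.

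[T] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.
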